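\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\spnewtheorem{thm}{Theorem}{\bf}{\it}
\spnewtheorem{defin}[thm]{Definition}{\bf}{\rm}
\spnewtheorem{prop}[thm]{Proposition}{\bf}{\it}
\spnewtheorem{open}[thm]{Open question}{\bf}{\it}
\spnewtheorem{lem}[thm]{Lemma}{\bf}{\it}
\spnewtheorem{cor}[thm]{Corollary}{\bf}{\it}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cs}{\{0,1\}^\omega}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
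\newcommand{\cV}{\mathcal{V}}

\title{Kolmogorov-Loveland and Martin-L\"of randomness agree below the double jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A binary sequence is Kolmogorov-Loveland random if no recursive gambler, free to choose the order of her bets, can make unbounded gains on it. Liu and Meng recently proved that this is strictly weaker than Martin-L\"of randomness. We show that the two notions nevertheless agree on all $\Delta^0_3$ sequences, and in particular on the left-r.e.\ reals. Moreover, a Kolmogorov-Loveland random sequence is Martin-L\"of random unless its jump computes $\zero'''$. Both statements are optimal: the jumps of the sequences that separate the two notions are exactly the degrees above $\zero'''$, and there is a $\Delta^0_4$ such sequence. For $\Delta^0_2$ sequences, the only non-monotonic strategies needed are those with wagers $0$ and~$1$.
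\end{abstract}

\section{Gambling in and out of order}

A gambler who distrusts a sequence of coin tosses can make her case by getting rich on it. What she is able to detect depends on the house rules. Bienvenu, Stephan and Teutsch \cite{BST} studied a rule that works against her, namely that wagers be integers. They ended with a rule that works in her favor, namely that she may inspect the bits in any order, and recalled the main question about it: does this freedom let her detect every failure of Martin-L\"of randomness? We determine how complicated a non-random sequence has to be in order to escape her.

A \emph{strategy} is a partial recursive function which, given the bits seen so far, names an unread position, a guess for its value, and a rational wager between $0$ and the current capital. The bit is then revealed and the wager is won or lost. The initial capital is~$1$. A strategy \emph{succeeds} on $X\in\cs$ if its capital is unbounded on $X$. It is \emph{monotonic} if it reads the positions $0,1,2,\dots$ in this order, and \emph{$\{0,1\}$-valued} if all its wagers are $0$ or~$1$.

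\begin{defin}
A sequence is \emph{Kolmogorov-Loveland random} (KL-random) if no strategy succeeds on it, and \emph{partial computably random} if no monotonic strategy does. We call a sequence \emph{separating} if it is KL-random but not Martin-L\"of random (ML-random).
\end{defin}

KL-randomness is unchanged if strategies must be total or may wager computable reals \cite{Merkle,MMNRS}. Every ML-random sequence is KL-random. Whether separating sequences exist was asked by Muchnik, Semenov and Uspensky \cite{MSU} and became a central problem of the field \cite{MN}. Liu and Meng \cite{LM} have now shown that they do. Kjos-Hanssen \cite{KH} found one recursive in $\zero^{(5)}$ and asked whether this bound is optimal.

Much less was known in the other direction. By Nies, Stephan and Terwijn \cite{NST}, a Schnorr random sequence $X$ that is not ML-random has $X'\geq_T\zero''$. This applies to separating sequences but does not exclude even left-r.e.\ ones. Merkle, Miller, Nies, Reimann and Stephan \cite{MMNRS} proved that if a KL-random sequence is $\Delta^0_2$, then both halves of any recursive splitting of it are ML-random. Our main result gives the randomness of the whole sequence, and does so one level higher.

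\begin{thm}\label{thm:delta3}
Every KL-random sequence $X\leq_T\zero''$ is ML-random.
\end{thm}

In particular, by \cite{KS}, the KL-random left-r.e.\ reals are exactly the halting probabilities of universal prefix-free machines. Theorem~\ref{thm:delta3} follows from a statement about all separating sequences.

\begin{thm}\label{thm:structure}
Every separating sequence computes sets $H$ and $Z$ such that $H'\geq_T\zero'''$ and $Z$ is ML-random relative to $H$.
\end{thm}

The number of jumps cannot be raised in either theorem.

\begin{thm}\label{thm:jumps}
A Turing degree is the jump of a separating sequence if and only if it is at least $\zero'''$. KL-randomness and ML-randomness agree on the $\Delta^0_n$ sequences if and only if $n\leq3$.
\end{thm}

The table compares this with two weaker notions. Each row describes the sequences that satisfy the notion without being ML-random. The first row is witnessed by $1$-generic sequences, and the second follows from \cite{NST}.

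\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
 & first level with an example & possible jumps\\
\hline
Kurtz random & $\Delta^0_2$ & all degrees $\geq\zero'$\\
computably random & $\Delta^0_2$ & all degrees $\geq\zero''$\\
KL-random & $\Delta^0_4$ & all degrees $\geq\zero'''$
\end{tabular}
\end{center}

Here is where the extra jump comes from. A gambler who sets aside finitely many positions of a separating sequence and reads the others will eventually see that the sequence is not random. In fact she must see it promptly, for otherwise she could win on the positions she set aside. If instead she sets aside a suitable infinite set, she sees nothing. We let a $\Pi^0_3$ statement decide whether all the sets she uses are finite. The statement then says that she is almost always prompt, which is only $\Sigma^0_2$ in the sequence.

Section~\ref{sec:integer} introduces this use of time in a simple case, where $\{0,1\}$-valued strategies suffice. Section~\ref{sec:jump} proves Theorems~\ref{thm:delta3} and~\ref{thm:structure}, and Section~\ref{sec:parity} builds the examples for Theorem~\ref{thm:jumps}.\\

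We write $\lambda$ for Lebesgue measure, $K$ for prefix-free complexity, and $\overline D$ for the complement of $D\subseteq\N$. The first $n$ bits of $X$ form $X\uh n$, and its bits at the positions in $D$ form $X\uh D$. We say that $X$ is \emph{non-random on $D$} (relative to $R$) if $D$ is infinite and $X\uh D$ is not ML-random (relative to $R$). Solovay tests, the Levin-Schnorr theorem and van Lambalgen's theorem are used freely; see \cite{DH,Nies}. We also need the following two results, which hold relative to any oracle.

\begin{thm}[Merkle et al.\ \cite{MMNRS}]\label{thm:split}
Let $X$ be KL-random and let $D$ be recursive, infinite and co-infinite. Then each of $X\uh D$ and $X\uh\overline D$ is KL-random relative to the other, and at least one of them is ML-random.
\end{thm}

\begin{thm}[Bienvenu et al.\ \cite{BDHMS}]\label{thm:zeroone}
If $\cP$ is a $\Pi^0_1$ class of positive measure, then every ML-random sequence differs from some member of $\cP$ in only finitely many bits.
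\end{thm}

\section{Integer-valued strategies and the halting set}\label{sec:integer}

It is convenient to describe strategies by their purchases. A \emph{ticket} is a non-negative rational-valued function $\varphi$ on $\cs$ that depends on finitely many bits. When the set of positions of $Y$ read so far is $D$, the \emph{value} of the ticket is its conditional expectation $\E[\varphi\mid Y\uh D]$ under $\lambda$. We identify a clopen set with its indicator function.

\begin{lem}\label{lem:tickets}
Suppose that an $R$-recursive procedure reads bits of $Y$ and, between reads, buys tickets at their current value. If it spends a finite amount in total and the value of its tickets is unbounded, then some $R$-recursive strategy with the same reading order succeeds on $Y$.
\end{lem}

\begin{proof}
Give the procedure enough cash for its run on $Y$, and stop it on any sequence where it would overspend. Cash plus the value of the tickets is non-negative and is unchanged by a purchase. Before a read, it is the average of its two possible values after the read. Up to scaling, it is therefore the capital of a strategy. \qed
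\end{proof}

Next we attach a clock to each sequence $Y$ that is not ML-random. Let $(\cO_k)$ be a Martin-L\"of test with $Y\in\bigcap_k\cO_k$. Let $\cO_k[t]$ be the part of $\cO_k$ generated by the strings of length at most $t$ enumerated in $t$ steps. Put $X$ in $\cV_n[t]$ if, for some $m$ with $n\leq m<t$, a member of $\cO_{4m+1}[t]$ agrees with $X$ from position $m$ on. These clopen sets are uniformly recursive, and:
\begin{itemize}
\item $\cV_n[t]$ depends only on the positions in $[n,t)$ and is empty for $t\leq n$;
\item $\cV_{n+1}[t]\subseteq\cV_n[t]\subseteq\cV_n[t+1]$;
\item $\lambda(\cV_n[t])\leq\sum_{m\geq n}2^m2^{-4m-1}\leq8^{-n}$.
\end{itemize}
The \emph{clock} of $Y$ and its second iterate are
\[
f(n)=\min\{t: Y\in\cV_n[t]\},\qquad \hat f(n)=f(f(n)).
\]
The function $f$ is total and non-decreasing, and $f(n)>n$. Note that $\hat f(n)$ can be computed by reading $Y$ only on $[n,\hat f(n))$.

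\begin{lem}\label{lem:iterate}
Let $c:\N\to\N$ be non-decreasing with $c(n)>n$, and put $n_0=0$ and $n_{i+1}=c(n_i)$. If $n_{i+1}\leq f(n_i)$ for almost all $i$, then $c(n)\leq\hat f(n)$ for almost all $n$.
\end{lem}

\begin{proof}
If $i$ is large and $n_i\leq n<n_{i+1}$, then
$c(n)\leq n_{i+2}\leq f(n_{i+1})\leq\hat f(n_i)\leq\hat f(n)$. \qed
\end{proof}

It is shown in \cite{BST} that non-monotonic $\{0,1\}$-valued strategies can win where monotonic integer-valued ones fail, whatever oracle the latter use. Below $\zero'$, they close the whole gap between partial computable randomness and ML-randomness. As in \cite{MMNRS}, the proof compares the speed of a test with that of a recursive approximation.

\begin{thm}\label{thm:delta2}
A sequence $X\leq_T\zero'$ is ML-random if and only if it is partial computably random and no $\{0,1\}$-valued strategy succeeds on it.
\end{thm}

\begin{proof}
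Only one direction needs proof. Let $X$ be partial computably random but not ML-random, with clock $f$ and recursive approximation $(X_t)$. Let $c(n)$ be the least $t>n$ with $X_t\uh n=X\uh n$. This function is non-decreasing; define $n_i$ as in Lemma~\ref{lem:iterate}.

A monotonic gambler who has read $X\uh n_i$ can compute $n_{i+1}$, buy $\cV_{n_i}[n_{i+1}]$ for at most $8^{-n_i}$, and read up to $n_{i+1}$. The ticket is then worth $1$ if $f(n_i)\leq n_{i+1}$. By Lemma~\ref{lem:tickets} this happens only finitely often. So Lemma~\ref{lem:iterate} gives an $n^*$ with $c(n)\leq\hat f(n)$ for all $n\geq n^*$.

To predict $X(u)$, search for an $n>\max(u,n^*)$ such that $X_t(u)$ is constant for $n<t\leq\hat f(n)$. Every large $n$ qualifies. The constant is $X(u)$, because $c(n)$ is one of these stages $t$. The search reads only positions above $u$, and we read them with wager $0$. Now wager $1$ on position $u$, and repeat with a new $u$ beyond all positions read. This strategy wins infinitely many bets on $X$ and loses none. \qed
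\end{proof}

\section{Unread bits and the third jump}\label{sec:jump}

Let $Y$ be a sequence that is not ML-random, with $\cV_n[t]$ and $f$ as above. Let $U_0\subseteq U_1\subseteq\cdots$ be sets of positions, uniformly recursive in an oracle $R$. We measure how long it takes to notice that $Y$ is not random without looking at these positions. Put
\[
\cE_n[t]=\bigcup_{n\leq k\leq m<t}\bigl\{X:\E\bigl[\cV_m[t]\bigm|X\uh\overline{U_k}\bigr]>2^{-m}\bigr\}.
\]
This clopen set is uniformly $R$-recursive, increases with $t$, decreases with $n$, and depends only on the positions in $[n,t)\setminus U_n$. By Markov's inequality,
\begin{equation}\label{eq:E}
\lambda(\cE_n[t])\leq\sum_{m\geq n}(m-n+1)4^{-m}\leq2\cdot4^{-n}.
\end{equation}
The \emph{delayed clock} for $(U_k)$ is $c(n)=\min\{t:Y\in\cE_n[t]\}$, with $\min\emptyset=\infty$. It is non-decreasing and $c(n)>n$.

\begin{lem}\label{lem:clock}
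\begin{itemize}
\item[\rm(a)] If $Y$ is KL-random relative to $R$ and every $U_k$ is finite, then $c(n)\leq\hat f(n)$ for almost all $n$.
\item[\rm(b)] If $c(n)<\infty$ for infinitely many $n$, then for every $k$, $Y$ is non-random on $\overline{U_k}$ relative to $R$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $m>\max(n,|U_n|)$ we have
$\E[\cV_m[f(m)]\mid Y\uh\overline{U_n}]\geq2^{-|U_n|}>2^{-m}$, so $c(n)$ is finite. Define $n_i$ as in Lemma~\ref{lem:iterate}.

The gambler begins round $i$ having read exactly the positions below $n=n_i$. She reads the later positions outside $U_n$, in increasing order, until she finds $c(n)$. She then buys $\cV_n[c(n)-1]$. This costs at most $2^{-n}$, since $Y\notin\cE_n[c(n)-1]$. She ends the round by reading all remaining positions below $c(n)=n_{i+1}$. If $f(n_i)<n_{i+1}$, her ticket is now worth~$1$. By Lemma~\ref{lem:tickets} this happens only finitely often, and Lemma~\ref{lem:iterate} applies.

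(b) As $c$ is non-decreasing, it is finite everywhere. By \eqref{eq:E}, the sets $\bigcup_t\cE_n[t]$ for $n>k$ form a Martin-L\"of test relative to $R$. They contain $Y$ and depend only on the positions in $\overline{U_k}$. In particular $\overline{U_k}$ is infinite. \qed
\end{proof}

Since $\zero'''$ is $\Sigma^0_3$, there are uniformly r.e.\ sets $W_{e,a}$ such that $e\in\zero'''$ if and only if $W_{e,a}$ is infinite for some $a$. Let $A_{e,a}$ consist of $0$ and the stages at which one of $W_{e,0},\dots,W_{e,a}$ receives a new element. These sets are uniformly recursive and increase with $a$, and
\begin{equation}\label{eq:A}
\begin{split}
e\notin\zero'''&\implies A_{e,a}\text{ is finite for all }a,\\
e\in\zero'''&\implies A_{e,a}\text{ is infinite for almost all }a.
\end{split}
\end{equation}
Say that $X$ has \emph{bits to spare} if it is non-random on the complement of some infinite recursive set. We prove Theorem~\ref{thm:structure} separately for sequences without and with this property.

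\subsection{On sequences with no bits to spare}

\begin{prop}\label{prop:nospare}
Theorem~\ref{thm:structure} holds for separating sequences with no bits to spare.
\end{prop}

\begin{proof}
Let $X$ be such a sequence and $f$ its clock. Let $c_e$ be the delayed clock for $U_k=A_{e,k}$, with no oracle. If $e\notin\zero'''$, then $c_e(n)\leq\hat f(n)$ for almost all $n$, by Lemma~\ref{lem:clock}(a). If $e\in\zero'''$, then some $U_k$ is infinite and recursive, so $c_e(n)=\infty$ for almost all $n$, by Lemma~\ref{lem:clock}(b). Hence the truth value of
\begin{equation}\label{eq:verdict}
c_e(n)>\hat f(n)
\end{equation}
converges to $\zero'''(e)$ as $n\to\infty$. It can be computed, uniformly in $e$ and $n$, by reading $X$ only on $[n,\hat f(n))$.

Put $u_0=0$ and $u_{i+1}=\hat f(u_i+1)$. Let $H$ be $X$ with the bits at the positions $u_i$ replaced by $0$. The bits strictly between $u_i$ and $u_{i+1}$ suffice to find $u_{i+1}$ and to decide \eqref{eq:verdict} for $n=u_i+1$. By the limit lemma, $\zero'''\leq_TH'$.

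The sequence $X(u_0)X(u_1)\cdots$ is KL-random relative to $H$. Indeed, an $H$-recursive strategy for it can be simulated on $X$ without an oracle: whenever a bit of $H$ or a position $u_i$ is needed, read enough of the gaps between the $u_i$ with wager~$0$. By Theorem~\ref{thm:split} relative to $H$, the even or the odd half of this sequence is ML-random relative to $H$. Let $Z$ be that half. Both $H$ and $Z$ are recursive in $X$. \qed
\end{proof}

\subsection{On sequences with bits to spare}

Now let $X$ be KL-random and non-random on $\overline D$, where $D$ is infinite and recursive. Put $Y=X\uh\overline D$ and let $f$ be the clock of $Y$. By Theorem~\ref{thm:split}, $X\uh D$ is KL-random relative to $Y$, so one of its halves is ML-random relative to $Y$. Write that half as $R\oplus Z$. Theorem~\ref{thm:split} and van Lambalgen's theorem give:
\begin{itemize}
\item $Y$ is KL-random relative to $R$;
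\item $R$ is ML-random relative to $Y$;
\item $Z$ is ML-random relative to $H=Y\oplus R$.
\end{itemize}
It remains to show that $H'\geq_T\zero'''$. Omitting an infinite recursive set need no longer hide the non-randomness of $Y$. We will instead omit whole intervals, chosen at random with $R$ as a source of coins.

For $d=\langle e,a\rangle$ write $A_d=A_{e,a}$. A \emph{$d$-piece} is an interval $[x,y)$, where $x\in A_d$ and $y$ is the next element of $A_d$, or $\infty$ if there is none. The $d$-pieces partition $\N$, and we regard pieces with different $d$ as distinct. Assign to each pair $(d,x)$, recursively, its own set of $d+6$ oracle positions. The bits of an oracle $Q$ at these positions are the \emph{$Q$-color} of the $d$-piece starting at $x$. A piece is \emph{$Q$-marked} if its color consists of zeros. For $Q$ distributed according to $\lambda$, pieces are marked independently, and any given position lies in a marked piece with probability at most
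\begin{equation}\label{eq:rare}
\sum_d2^{-d-6}=1/32.
\end{equation}

We would like to omit the marked pieces. The difficulty is that when $A_d$ is finite, its last piece is infinite and might be marked. Randomness of $R$ relative to $Y$ does not directly exclude this, since $Y$ need not be able to recognize last pieces. Most of the work goes into the following lemma.

\begin{lem}\label{lem:last}
Only finitely many infinite pieces are $R$-marked.
\end{lem}

Its proof uses a form of Shearer's entropy inequality \cite{CGFS}.

\begin{lem}\label{lem:entropy}
Let $I$ be finite and $p,\ell>0$. Let $(W,\cB)$ be a random pair, where $W\subseteq I$ and $\cB\subseteq\{0,1\}^I$ depends only on the coordinates in $W$. Suppose that $\Pr[i\in W]\leq p$ for each $i$, and that $\lambda(\cB)\leq2^{-\ell}$ always. Then the set $\cC=\{x:\Pr[x\in\cB]\geq1/4\}$ satisfies $\lambda(\cC)\leq2^{-(\ell/4-1)/p}$.
\end{lem}

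\begin{proof}
Assume $\cC\neq\emptyset$ and let $\xi$ be uniform on $\cC$. Order $I$, write $\Ent$ for Shannon entropy in bits, and put $\delta_i=1-\Ent(\xi_i\mid\xi_j,\ j<i)$. Then $\delta_i\geq0$ and $\sum_i\delta_i=-\log_2\lambda(\cC)$. For each fixed value of $(W,\cB)$,
\[
|W|-\sum_{i\in W}\delta_i\ \leq\ \Ent(\xi\uh W)\ \leq\ 1+|W|-\ell\cdot\Pr\nolimits_\xi[\xi\in\cB].
\]
The first inequality follows from the chain rule, as conditioning on more coordinates can only lower entropy. The second comes from first revealing whether $\xi\in\cB$. Averaging over $(W,\cB)$ gives $\ell/4-1\leq p\sum_i\delta_i$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:last}]
Call a $d$-piece $[x,y)$ \emph{long} if it contains $[m,f(m))$, where $m=\max(d,x)$. Infinite pieces are long, and $Y$ can decide whether a pair $(d,x)$ names a long piece. We will prove that
\begin{equation}\label{eq:claim}
\text{only finitely many finite long pieces are $R$-marked.}
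\end{equation}
This suffices. The finite long pieces are r.e.\ in $Y$. So the oracles that mark none of them, apart from the finitely many that $R$ marks, form a $\Pi^0_1$ class relative to $Y$. This class contains $R$ and therefore has positive measure. By independence, the sum of $2^{-d-6}$ over the finite long pieces converges. The infinite pieces add at most $1/32$ to this sum. Thus the events ``this piece is marked'', taken over all long pieces, form a Solovay test relative to $Y$, and $R$ passes it.

To prove \eqref{eq:claim} we design a gambler who reads only marked pieces and buys tickets on the sets $\cV_m[t]$. She profits from every long marked piece, as long as the tickets stay cheap. To insure against their becoming expensive she buys further tickets, and she insures these in turn.\\

\noindent\emph{The tickets.}
The \emph{date} of a finite $d$-piece $[x,y)$ is $\max(d,y)$. The pieces of a given date form a finite set that we can compute. Fix $n\geq8$. For $t\geq n$ and an oracle $Q$, let $W^Q_t\subseteq[n,t)$ be the set of positions $\geq n$ that lie in a $Q$-marked piece with date in $(n,t]$. For $S\in\cs$ define, by recursion on $i$,
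\begin{align*}
\varphi^0_t&=\sum_{m\geq n}\one_{\cV_m[t]},\\
p^i_t(S,Q)&=\sum_{n<s\leq t}\E\bigl[\varphi^i_s-\varphi^i_{s-1}\bigm|S\uh W^Q_{s-1}\bigr],\\
\cB^i_t(Q)&=\{S:p^i_t(S,Q)>2^{-n-i}\},\\
\varphi^{i+1}_t(S)&=\begin{cases}1&\text{if }\lambda\{Q:S\in\cB^i_t(Q)\}\geq1/4,\\0&\text{otherwise.}\end{cases}
\end{align*}
Thus $p^i_t$ is the price of acquiring $\varphi^i_t$ in installments. By induction on $i$, the $\varphi^i_t$ are uniformly recursive tickets that depend only on the positions in $[n,t)$, vanish for $t=n$, and are non-decreasing in $t$. The sets $\cB^i_t(Q)$ also increase with $t$. We claim that
\begin{equation}\label{eq:mean}
\E[\varphi^i_t]\leq4^{-n-i}.
\end{equation}
For $i=0$ this follows from $\lambda(\cV_m[t])\leq8^{-m}$. Assume it for $i$, and put $\ell=n+i\geq8$. For fixed $Q$ the mean of $p^i_t(\cdot,Q)$ is $\E[\varphi^i_t]$, so $\lambda(\cB^i_t(Q))\leq2^{-\ell}$. Also $\cB^i_t(Q)$ depends only on the positions in $W^Q_t$. By \eqref{eq:rare} and Lemma~\ref{lem:entropy},
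\[
\E[\varphi^{i+1}_t]\leq2^{-(8\ell-32)}\leq4^{-\ell-1}.
\]
This proves \eqref{eq:mean}. It follows that $\varphi^i_t=0$ for $i\geq t$, so only finitely many $i$ matter at each step.\\

\noindent\emph{The gambler.}
She plays on $Y$ with an oracle $Q$, in rounds. A round \emph{starts at $n$} when she has read exactly the positions below $n$; the first starts at $8$. Using the tickets defined for this $n$, she does the following for $t=n+1,n+2,\dots$.
\begin{enumerate}
\item For every $i$ with $Y\notin\cB^i_t(Q)$, buy $\varphi^i_t-\varphi^i_{t-1}$.
\item If $Y\in\cB^0_t(Q)$, read all remaining positions below $t$ and start a new round at $t$. Otherwise read the new positions of $W^Q_t$.
\end{enumerate}
Both tests can be decided from the bits already read. If $Y\notin\cB^i_t(Q)$, then after the purchases of step $t$ she owns all of $\varphi^i_t$. She spends at most $\sum_i2^{-n-i}$ in the round, and hence a finite amount in total. Since $Y$ is KL-random relative to $R$, for $Q=R$ the value of her tickets is bounded.\\

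\noindent\emph{With oracle $R$ there are finitely many rounds.}
For a given $n$, let $\tau>n$ be the least $t$ with $\varphi^0_t(Y)\geq1$ or $\varphi^1_t(Y)=1$. It exists and is at most $f(n)$. Let $i$ be largest with $\varphi^i_\tau(Y)\geq1$. Call $Q$ \emph{good for $n$} if
\[
Y\notin\cB^0_{\tau-1}(Q)\qquad\text{and}\qquad Y\notin\cB^i_\tau(Q).
\]
As $\varphi^1_{\tau-1}(Y)=0$ and $\varphi^{i+1}_\tau(Y)=0$, the good oracles have measure more than $1/2$. Goodness depends only on the colors of the pieces with date in $(n,\tau)$.

Call a round that starts at $n$ \emph{good} if $Q$ is good for $n$. A good round does not end before step $\tau$, and at that step the gambler owns $\varphi^i_\tau$. So every good round that ends leaves her with tickets of permanent value at least $1$. With oracle $R$, only finitely many good rounds end.

Whether a round that starts at $n$ ends at $n'$, and whether it is then good, depends only on the colors of the pieces with date in $(n,n']$. For goodness this is clear if $n'\geq\tau$, while if $n'<\tau$ the round is not good. Hence, given the endpoints of the previous rounds and which of them were good, the next round is good with probability more than $1/2$. So the set of $Q$ for which the rounds numbered $k,\dots,k+m-1$ all end, and none is good, has measure at most $2^{-m}$. For each $k$ these sets form a Martin-L\"of test relative to $Y$, which $R$ passes. If there were infinitely many rounds with oracle $R$, infinitely many would therefore be good. We conclude that some round never ends.\\

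\noindent\emph{The last round.}
Let it start at $n$. In this round the gambler owns $\varphi^0_t$ at every step $t$. Suppose a finite long $d$-piece $[x,y)$ is $R$-marked and $m=\max(d,x)\geq n$. Its date exceeds $n$, so she eventually reads all of $[m,f(m))$. For all large $t$, the summand $\one_{\cV_m[t]}$ of $\varphi^0_t$ then has value $1$. Her tickets have bounded value, so only finitely many $m$ arise in this way. Each $m$ comes from finitely many pieces, and \eqref{eq:claim} follows. \qed
\end{proof}

We need one more consequence of the splitting theorem.

\begin{lem}\label{lem:filter}
If, relative to $R$, $Y$ is non-random on each of the $R$-recursive sets $D_1$ and $D_2$, then it is non-random on $D_1\cap D_2$ relative to $R$.
\end{lem}

\begin{proof}
Suppose not, and let $Q=R\oplus(Y\uh(D_1\cap D_2))$. By van Lambalgen's theorem, $Y\uh(D_1\setminus D_2)$ and $Y\uh(D_2\setminus D_1)$ are infinite and neither is ML-random relative to $Q$. But their join is KL-random relative to $Q$, since an $R$-recursive strategy on $Y$ can obtain the bits of $Q$ by reading with wager $0$. This contradicts Theorem~\ref{thm:split}. \qed
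\end{proof}

\begin{prop}\label{prop:spare}
The set $H=Y\oplus R$ satisfies $H'\geq_T\zero'''$.
\end{prop}

\begin{proof}
Given $e$, $b$ and an oracle $Q$, let $U^Q_k$ be the union of the $Q$-marked $\langle e,a\rangle$-pieces with $b\leq a\leq k$. These sets are uniformly $Q$-recursive and increase with $k$. Let $c^Q_{e,b}$ be the corresponding delayed clock of $Y$. We show that
\begin{equation}\label{eq:sigma2}
e\notin\zero'''\iff(\exists b,n^*)(\forall n\geq n^*)\ \ c^R_{e,b}(n)\leq\hat f(n).
\end{equation}

Let $e\notin\zero'''$. By \eqref{eq:A}, there are finitely many $\langle e,a\rangle$-pieces for each $a$. By Lemma~\ref{lem:last}, we can choose $b$ so that for $a\geq b$ the infinite one is not $R$-marked. Then every $U^R_k$ is finite, and Lemma~\ref{lem:clock}(a) gives the right-hand side.

Conversely, suppose that the right-hand side holds with $b$ and $n^*$, and that $e\in\zero'''$. Choose $a\geq b$ with $A_{e,a}$ infinite, and put $d=\langle e,a\rangle$. All $d$-pieces are finite. The class
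\[
\cP=\{Q:(\forall n\geq n^*)\ c^Q_{e,b}(n)\leq\hat f(n)\}
\]
is $\Pi^0_1$ relative to $Y$ and contains $R$, so it has positive measure.

For $\gamma\in\{0,1\}^{d+6}$, let $C_\gamma$ be the union of the $d$-pieces of $R$-color $\gamma$. Modify $R$ by adding $\gamma$, modulo $2$, to the color of every $d$-piece. The result is still ML-random relative to $Y$, so by Theorem~\ref{thm:zeroone} it has a finite variant $Q\in\cP$. Then $Q\equiv_TR$, and $U^Q_a$ contains all but finitely many elements of $C_\gamma$. By Lemma~\ref{lem:clock}(b), $Y$ is non-random on $\overline{U^Q_a}$ relative to $R$, and hence also on $\overline{C_\gamma}$. This holds for each of the finitely many colors $\gamma$. But $\bigcap_\gamma\overline{C_\gamma}=\emptyset$, which contradicts Lemma~\ref{lem:filter}.

By \eqref{eq:sigma2}, every $\Pi^0_3$ set is $\Sigma^0_2$ relative to $H$. Applying this to $\zero''$ and its complement gives $\zero''\leq_TH'$. So $\zero'''$ is r.e.\ in $H'$. Its complement is too, by \eqref{eq:sigma2}. \qed
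\end{proof}

\noindent
Propositions~\ref{prop:nospare} and~\ref{prop:spare} together prove Theorem~\ref{thm:structure}.

\subsection{On sequences below the double jump}

The next lemma is a relativized special case of the extension of Arslanov's completeness criterion due to Jockusch, Lerman, Soare and Solovay \cite{JLSS}. We include a short proof.

\begin{lem}\label{lem:arslanov}
If $H,Z\leq_T\zero''$ and $Z$ is ML-random relative to $H$, then $H'\leq_T\zero''$.
\end{lem}

\begin{proof}
Write $Z=\Theta^C$, where $\Theta$ is a Turing functional and $C=\{i:\exists x\forall y\,P(i,x,y)\}$ with $P$ recursive. Put $C[s,t]=\{i:(\exists x<s)(\forall y<t)\,P(i,x,y)\}$. There are $\zero''$-recursive functions $\alpha$ and $\beta$ such that $C[s,t]$ agrees with $C$ on the use of $Z\uh e$ whenever $s\geq\alpha(e)$ and $t\geq\beta(e,s)$. For $e\in H'$, let $\sigma(e)$ be the stage at which $e$ enters $H'$.

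Suppose $H'\not\leq_T\zero''$. Then the set $L=\{e\in H':\sigma(e)\geq\alpha(e)\}$ is infinite, and it is r.e.\ in $\zero''$. For infinitely many $e\in L$ there is a $k<e$ in $H'$ with $\sigma(k)\geq\beta(e,\sigma(e))$, since otherwise $\zero''$ could compute $H'\uh e$ for every large $e\in L$. For such $e$ and $k$, the string $Z\uh e$ is computed by $\Theta$ from $C[\sigma(e),\sigma(k)]$. So $K^H(Z\uh e)=O(\log e)$ for infinitely many $e$, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:delta3}]
If $X\leq_T\zero''$ were separating, Theorem~\ref{thm:structure} and Lemma~\ref{lem:arslanov} would give a set $H$ with $\zero'''\leq_TH'\leq_T\zero''$. \qed
\end{proof}

\section{Parity checks and jump inversion}\label{sec:parity}

To see that our bounds are attained, we need separating sequences of known degree.

\begin{thm}\label{thm:examples}
For every $Z$ that is ML-random relative to $\zero''$, there is a separating sequence $X\equiv_TZ\oplus\zero''$.
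\end{thm}

The plan is that of Liu and Meng \cite{LM}, who build on Petrovi\'c \cite{Petrovic}. One imposes parity equations with short descriptions on a sequence of blocks. The blocks are chosen so that each strategy is likely either to read the whole block early or to leave so much unread that it learns nothing. Lemma~\ref{lem:blind} and the use of a nearly maximal reading probability in Lemma~\ref{lem:intervals} also come from \cite{LM}. The construction there is guided by weak limits, which cost Kjos-Hanssen \cite{KH} four jumps. We use long intervals as blocks, and pass from one stage to the next only the index of a recursive function.

Let $g$ be a function with $g(n)>n$. An interval $[n,n')$ is \emph{$g$-wide} if $n'\geq g(n)$. In the next lemma, all functions are total recursive and exceed the identity.

\begin{lem}\label{lem:intervals}
Let $P$ be a computable finite measure on $\{0,\dots,s\}\times\cs$. For finite intervals $J$, let $\cF(J)$ be uniformly effectively open sets such that $J\subseteq J'$ implies $\cF(J')\subseteq\cF(J)$. For every rational $\varepsilon>0$ and every $g_0$, there are $g\geq g_0$, a clopen set $\cG$ and a number $n^*$ such that:
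\begin{itemize}
\item[\rm(i)] $P(\cF(J)\setminus\cG)\leq\varepsilon$ for every $g$-wide $J$ with $\min J\geq n^*$;
\item[\rm(ii)] for every $h$ there are $h$-wide $J$, with arbitrarily large minimum, such that $P(\cG\setminus\cF(J))<2\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
Let $v=\inf_g\limsup_nP(\cF([n,g(n))))$, and fix a rational $q$ with $v-\varepsilon/4<q<v$. Choose $g\geq g_0$ and $n_1$ so that $P(\cF(J))<v+\varepsilon/4$ for all $g$-wide $J$ with $\min J\geq n_1$. Call these intervals \emph{admissible}. A \emph{candidate} is a pair $(J,\cG)$ where $J$ is admissible, $\cG\subseteq\cF(J)$ is clopen, and $P(\cG)>q$. The candidates are r.e., and there are candidates with $\min J$ arbitrarily large.

Suppose that no candidate satisfies (i) for any $n^*$. Given $n$, we can then effectively find a candidate $(J,\cG)$ and an admissible $J'$, both beyond $n$, with $P(\cF(J')\setminus\cG)>\varepsilon$. Let $h(n)=1+\max(J\cup J')$. By the definition of $v$, for some $n$ the interval $J^*=[n,h(n))$ has $P(\cF(J^*))>q$. Since $\cF(J^*)\subseteq\cF(J)\cap\cF(J')$,
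\[
P(\cF(J')\setminus\cG)\leq P(\cF(J')\setminus\cF(J^*))+P(\cF(J)\setminus\cG)<\varepsilon/2+\varepsilon/2,
\]
a contradiction. So fix a candidate set $\cG$ and an $n^*$ satisfying (i).

For (ii), we may assume $h\geq g$. For infinitely many $n\geq n^*$, the interval $J=[n,h(n))$ has $P(\cF(J))>q$. Then
\[
P(\cG\setminus\cF(J))=P(\cG)-P(\cF(J))+P(\cF(J)\setminus\cG)<\varepsilon/2+\varepsilon,
\]
as required. \qed
\end{proof}

A \emph{block of rank $r\geq1$} is an interval $I$ divided into $2^r$ nonempty subintervals $J_v$, indexed by $v\in\mathbb F_2^r$. Its \emph{check} is
\[
\pi_I(X)=\sum_v\Bigl(\sum_{i\in J_v}X(i)\Bigr)v\ \in\ \mathbb F_2^r.
\]
A set $U$ \emph{spans} $I$ if the vectors $v$ with $U\cap J_v\neq\emptyset$ span $\mathbb F_2^r$. In that case we can add any vector to $\pi_I(X)$ by flipping bits in $U\cap I$. Any set that meets more than half of the $J_v$ spans $I$.

List all strategies effectively, and run them so that at each step $t\geq1$ at most one position is read, and this position is less than $t$. Let $M^j_t(X)\leq2^t$ be the capital of strategy $j$ after step $t$. By the usual savings trick (see \cite{DH,Petrovic}), which preserves success, we may assume $M^j_{t'}\geq M^j_t-2$ for $t'\geq t$. Let $U^j(X)$ be the set of positions that strategy $j$ never reads on $X$, and put $\cF^j(J)=\{X:U^j(X)\cap J=\emptyset\}$.

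Fix also a function $\mu\leq_T\zero''$ such that every function majorizing $\mu$ computes $\zero''$. For instance, let $\mu(s)$ bound the settling time of $\zero'\uh s$ and that of $\zero''\uh s$ in its enumeration from $\zero'$.

\subsection{The construction}

At stage $s\geq0$ we choose a block $I_s$ of rank $r_s$, a vector $y_s\in\mathbb F_2^{r_s}$, a deadline $T_s$, and an index for a total recursive function $g_s$ with $g_s(n)>n$. We start with $T_{-1}=0$ and $g_{-1}(n)=n+1$. Let $\rho_s$ be $\lambda$ conditioned on $\pi_{I_i}=y_i$ for all $i<s$, and let $\rho_s^y$ be $\rho_s$ conditioned on $\pi_{I_s}=y$. Put
\begin{align*}
\cL^j_s&=\{X:\text{strategy $j$ has not read all of $I_s$ by step $T_s$}\},\\
\cS^j_s&=\{X:U^j(X)\text{ spans }I_s\}.
\end{align*}
The set $\cL^j_s$ is clopen, and $\cS^j_s\subseteq\cL^j_s$ is effectively closed.

A read of a position in $I_s$ is \emph{late} if it occurs after step $T_s$ and the positions still unread after it do not span $I_s$. Strategy $j$ can make a late read in $I_s$ only on $\cL^j_s\setminus\cS^j_s$. Let $N^j_t=2^{-k}M^j_t$, where $k$ is the number of late reads it has made by step $t$. For $t\leq T_s$, this number involves only the blocks of earlier stages. Finally, put $w_j=2^{-j-T_{j-1}}$.

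The requirements at stage $s$ are these.
\begin{itemize}
\item[(R1)] $I_s$ is $g_{s-1}$-wide, $\min I_s\geq T_{s-1}+r_s+\mu(s)$, and $\max I_s<T_s$.
\item[(R2)] $\sum_{j\leq s}\rho_s(\cL^j_s\setminus\cS^j_s)\leq4^{-s}$.
\item[(R3)] $\sum_{j\leq s}\rho_s(\cL^j_s\cap\cF^j(J))\leq4^{-s}$ for every $g_s$-wide $J$ with $\min J\geq T_s$.
\item[(R4)] $y_s$ minimizes $\Psi(y)=\sum_{j\leq s}\bigl(w_j\int N^j_{T_s}\,d\rho^y_s+2^s\rho^y_s(\cL^j_s)\bigr)$.
\item[(R5)] $K(I_s,y_s)\leq r_s$, where the block is coded together with its subdivision.
\end{itemize}

\begin{lem}\label{lem:stages}
The requirements can be met at every stage by a $\zero''$-recursive construction.
\end{lem}

\begin{proof}
The measures in (R2) and (R3) are uniformly left-r.e., and $\Psi$ is a computable rational-valued function. So, given the earlier stages and $\mu(s)$, it is a $\Pi^0_2$ question whether a proposed choice has a total $g_s$ and meets the requirements. It is therefore enough to show that a suitable choice exists.

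Apply Lemma~\ref{lem:intervals} with $P$ the product of counting measure and $\rho_s$, with $\cF(J)=\{(j,X):X\in\cF^j(J)\}$, with $\varepsilon=4^{-s-1}$, and with $g_{s-1}$ as the lower bound. We obtain $g_s$, $\cG$ and $n^*$. For a block $I$ and a deadline $T$, let $\cL$ and $\cS$ be the subsets of the product space with sections $\cL^j_s$ and $\cS^j_s$.

Given $r\geq1$, search for a block $I$ of rank $r$ and a $T>\max I$ such that every $J_v$ is $g_s$-wide, $\min I\geq n^*+T_{s-1}+r+\mu(s)$, and $P(\cG\cap\cL)<2\varepsilon$. The search ends by (ii), applied to the $2^r$-fold iterate of $g_s$, because $\cL$ decreases to the complement of $\cF(I)$ as $T$ grows. Clearly (R1) holds.

Outside $\cS$, at least half of the $J_v$ are read entirely. By (i) and Markov's inequality, the set of points outside both $\cG$ and $\cS$ has measure at most $2\varepsilon$. Thus $P(\cL\setminus\cS)\leq4\varepsilon$, which is (R2). For $J$ as in (R3) we have $P(\cL\cap\cF(J))\leq P(\cG\cap\cL)+P(\cF(J)\setminus\cG)\leq3\varepsilon$. Let $y$ be the first minimizer of $\Psi$, so that (R4) holds.

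The map $r\mapsto(I,y)$ is recursive, since it uses only finitely many parameters and these do not depend on $r$. So $K(I,y)=O(\log r)$, and (R5) holds when $r$ is large. \qed
\end{proof}

\subsection{The verification}

The measures $\rho_s$ converge on clopen sets to a measure $\rho$, and $\rho$ agrees with $\rho_{s+1}$ on events that depend on the first $T_s$ bits. Call a Borel set $\cD$ \emph{$j$-invariant} if changing a sequence $X\in\cD$ on $U^j(X)$ never takes it out of $\cD$. Such a change does not affect the run of strategy $j$. Hence $\cL^j_s$, $\cS^j_s$, $\cF^j(J)$ and their Boolean combinations are $j$-invariant.

\begin{lem}\label{lem:blind}
If $\cD\subseteq\cS^j_s$ is $j$-invariant, then $\rho_{s+1}(\cD)=\rho_s(\cD)$.
\end{lem}

\begin{proof}
Partition $\cD$ according to the value $U$ of $U^j(X)\cap I_s$. Flipping bits in $U$ preserves the corresponding part and preserves $\rho_s$, and it can shift $\pi_{I_s}$ by any vector. So $\pi_{I_s}$ is uniformly distributed on each part, as it is on the whole space. \qed
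\end{proof}

\begin{lem}\label{lem:bounds}
For all $j\leq s$ we have $w_j\int N^j_{T_s}\,d\rho\leq4$ and $\rho(\cL^j_s\setminus\cS^j_s)\leq2^{3-s}$.
\end{lem}

\begin{proof}
Put $\Phi_{-1}=0$ and
\[
\Phi_s=\sum_{j\leq s}w_j\int N^j_{T_s}\,d\rho,\qquad e_s=\sum_{j\leq s}\rho_{s+1}(\cL^j_s\setminus\cS^j_s).
\]
Consider a read at a step $t$ with $T_{s-1}<t\leq T_s$. If it is late, $N^j$ does not increase, since the capital at most doubles. If it is not late, the bit is fair under $\rho_s$ given the run so far. This is clear for a position outside $I_0,\dots,I_{s-1}$. For a position in one of these blocks, we can flip the bit together with a fixed set of unread bits of that block, and so preserve both its check and the run so far. Hence $\int N^j_{T_s}\,d\rho_s\leq\int N^j_{T_{s-1}}\,d\rho_s$. Since $w_sN^s_{T_{s-1}}\leq2^{-s}$, we get
\[
\sum_{j\leq s}w_j\int N^j_{T_s}\,d\rho_s\leq\Phi_{s-1}+2^{-s}.
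\]
The average of the measures $\rho^y_s$ is $\rho_s$, and $\Psi(y_s)$ is at most the average of $\Psi$. From both sides of that inequality subtract $2^s\sum_{j\leq s}\rho_s(\cS^j_s)$. By Lemma~\ref{lem:blind} and (R2), the result is
\[
\Phi_s+2^se_s\leq\Phi_{s-1}+2^{-s}+2^s4^{-s}.
\]
Therefore $\Phi_s\leq4$, which gives the first bound, and $e_s\leq2^{2-s}$.

We must still check that the later blocks do not lead strategy $j$ back to $I_s$. Fix $j\leq s$ and drop the superscript. For $i\geq s$,
\[
\rho_{i+1}(\cS_i\setminus\cS_{i+1})\leq\rho_{i+1}(\cS_i\cap\cF(I_{i+1}))+\rho_{i+1}(\cL_{i+1}\setminus\cS_{i+1})\leq2\cdot4^{-i}.
\]
Here the first term is bounded by Lemma~\ref{lem:blind}, (R1) and (R3), and the second by (R2). Let $\cD_i=\cS_s\cap\dots\cap\cS_i$. By Lemma~\ref{lem:blind} again,
\[
\rho_{i+2}(\cD_{i+1})=\rho_{i+1}(\cD_{i+1})\geq\rho_{i+1}(\cD_i)-2\cdot4^{-i}.
\]
So $\rho_i(\cS_s)\geq\rho_{s+1}(\cS_s)-3\cdot4^{-s}$ for all $i>s$. As $\cS_s$ is closed, the same lower bound holds for $\rho(\cS_s)$. Since $\rho(\cL_s)=\rho_{s+1}(\cL_s)$, we obtain $\rho(\cL_s\setminus\cS_s)\leq e_s+3\cdot4^{-s}\leq2^{3-s}$. \qed
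\end{proof}

\begin{proof}[of Theorem~\ref{thm:examples}]
In each block, reserve the first position of $J_v$ for every unit vector $v$. Write the bits of $Z$, in order, at all other positions of $\N$, and fill in the reserved positions so that $\pi_{I_s}=y_s$ for all $s$. Call the result $X$. The map $Z\mapsto X$ is $\zero''$-recursive and sends $\lambda$ to $\rho$. Thus $X$ passes every Martin-L\"of test for $\rho$ relative to $\zero''$, and $X\oplus\zero''\equiv_TZ\oplus\zero''$.

\emph{$X$ is not ML-random.} The sets $\{S:\pi_I(S)=y\}$, where $K(I,y)$ is at most the rank of $I$, can be enumerated and have total measure at most $1$. By (R5), $X$ lies in infinitely many of them.

\emph{$X$ is KL-random.} Fix $j$ and let $a>j$. By Lemma~\ref{lem:bounds}, outside a set of $\rho$-measure at most $2^{4-a}$, strategy $j$ makes no late read in the blocks $I_s$ with $s\geq a$. It then makes at most $T_{a-1}$ late reads in all. If moreover its capital ever exceeds $b+2$, the savings property gives $\liminf_sN^j_{T_s}\geq b\,2^{-T_{a-1}}$. By Lemma~\ref{lem:bounds}, Fatou's lemma and Markov's inequality,
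\[
\rho\bigl\{\sup\nolimits_tM^j_t>b+2\bigr\}\leq2^{4-a}+\frac{4\cdot2^{T_{a-1}}}{w_j\,b}.
\]
From $a$, the oracle $\zero''$ computes a $b$ for which this is at most $2^{5-a}$. So the sequences on which strategy $j$ succeeds are covered by a test that $X$ passes.

\emph{$X$ computes $\zero''$.} The strings $\sigma$ with $\rho([\sigma])<2^{-K(\sigma)-k}$ are r.e.\ in $\zero''$ and generate a set of $\rho$-measure at most $2^{-k}$. So for some $k$, no prefix of $X$ is among them. Put $q_s=r_0+\dots+r_{s-1}$. For $n\leq\min I_s$ we have $\rho([X\uh n])\leq2^{q_s-n}$, and hence $K(X\uh n)\geq n-q_s-k$.

Let $x_0=0$, and let $x_{s+1}$ be the first $n$ found with $K(X\uh n)<n-x_s-k$. This sequence is $X$-recursive, and it is total because $X$ is not ML-random. By (R1), $\min I_s\geq q_{s+1}+\mu(s)$. So if $x_s\geq q_s$, then $x_{s+1}>\min I_s\geq q_{s+1}+\mu(s)$. By induction, $s\mapsto x_{s+1}$ majorizes $\mu$. \qed
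\end{proof}

\begin{proof}[of Theorem~\ref{thm:jumps}]
By Theorem~\ref{thm:structure}, the jump of every separating sequence computes $\zero'''$. Conversely, let $B\geq_T\zero'''$. We use the forcing of Jockusch and Soare \cite{JS}. Start with a nonempty $\Pi^0_1$ class relative to $\zero''$ whose members are ML-random relative to $\zero''$. At step $e$, first pass to the subclass of those $Z$ with $e\notin(Z\oplus\zero'')'$, if it is nonempty. Then go left or right at the first branching node, according to $B(e)$. Such a node exists because no member is $\zero''$-recursive.

Let $Z$ be the sequence obtained. The set $B$ computes the construction, and hence $(Z\oplus\zero'')'$. In turn, $Z\oplus\zero'''$ can retrace the construction and recover $B$. So Theorem~\ref{thm:examples} gives a separating $X$ with $X'\equiv_TB$. For $B=\zero'''$ this sequence is $\Delta^0_4$, and by Theorem~\ref{thm:delta3} no separating sequence is $\Delta^0_3$. \qed
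\end{proof}

Theorem~\ref{thm:jumps} describes the jumps of the separating sequences. Their degrees are only bounded from both sides, by Theorems~\ref{thm:structure} and~\ref{thm:examples}.

\begin{open}
Which Turing degrees contain a separating sequence? In particular, does every separating sequence compute a sequence that is ML-random relative to $\zero'$?
\end{open}

\end{document}
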